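\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Chords and the generalized Crofton formula]
{Chords of Plane Curves and\\ the Generalized Crofton Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the generalized Crofton formula of Lin and Wang,
which says that the $Y$-integral of perturbative Chern--Simons theory equals
$1/24$ on every simple closed plane curve. Green's formula on the annulus of
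chords reduces the integral to the total curvature of the curve. No knot
invariant, compactification or deformation is used. The same computation
expresses the integral on any generic plane curve through Arnold's invariant
$J^++2St$ and the angles at the double points.
\end{abstract}

\maketitle

\section{Introduction}

The second coefficient in the perturbative expansion of the Chern--Simons path
integral of a knot is a difference $I_X-I_Y$ of two integrals. It was studied
by Guadagnini, Martellini and Mintchev \cite{GMM}, who evaluated it on a round
circle, and its invariance under isotopy was proved by Bar-Natan \cite{BN} and
by Bott and Taubes \cite{BT}. Lin and Wang \cite{LW} recognized the restriction
of $I_Y$ to plane curves as a relative of Crofton's integral. Their generalized
Crofton formula \cite[Theorem 3.1]{LW} says that $I_Y=1/24$ on every simple
closed plane curve. For curves with double points, they related $I_Y$ to the
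invariants of Arnold \cite{A}.

The proofs of this formula known to us have two steps. The integral is computed
on a round circle, and the value is carried to other curves by the invariance
of $I_X-I_Y$. The second step contains most of the difficulty, since it requires
control of all the ways in which the points of a configuration in space can
collide. Double points call for a third step, in which a knot is flattened onto
its projection \cite{LW,HS}. Lin and Wang suggested that a direct proof should
exist at least for convex curves.

We give a direct proof for all curves. A chord cuts off an arc of the curve. Move
the chord to the segment $[0,1]$ by a similarity, and let $F$ be the area between
the arc and the segment, measured with a suitable weight of total mass one. If
$\theta$ is the direction of the chord, then $I_Y$ is a constant multiple of the
integral of $dF\wedge d\theta$ over the annulus of chords. For a simple curve
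traversed counterclockwise, $F=0$ on one boundary circle and $F=1/2$ on the
other, while $\theta$ turns once around each. This gives the formula. A double
point makes two punctures in the annulus, and each puncture adds one boundary
term.

The computation also corrects two points in the arXiv version of \cite{LW}, to
which our references are made. The value $I_Y=1/24$ corresponds to $-4\pi^3/3$
for the unnormalized integral, where $\pi^3/6$ is printed. Also, $I_Y$ depends
on the angles at the double points. The formulae given there for curves with
double points hold when the branches cross at right angles, as is assumed in
\cite{HS}. We obtain the formula for arbitrary angles.

Several of our ingredients have earlier sources. The closest is the work of
Hausmann \cite{Ha}, who maps triples of points on a Jordan curve to the space of
triangles modulo translation and dilation. He finds the degree modulo 2 by a
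compactification and an isotopy to the circle. Following the third vertex of a
triangle as it crosses the curve is a familiar device in problems on inscribed
triangles; see \cite{M}. The study of the direction of a chord goes back to Hopf
\cite{Ho}, and Stokes' theorem on the space of chords is used in \cite{BP}. One
of our boundary terms is the curvature integral of Lanzat and Polyak \cite{LP},
whose formula for $J^+$ involves the same angles. The chord diagram formula for
$J^++2St$ is known \cite{LW,P}, and we include its proof for completeness.

In Section 2 we write $I_Y$ as an integral over inscribed triangles and prove
that it converges. Section 3 contains the proof of the generalized Crofton
formula. Double points are treated in Section 4, and Arnold's invariants in
Section 5.

\section{An integral over inscribed triangles}

We write points of $\R^3$ as $z=(x,h)$ with $x\in\C$, identify the plane $h=0$
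with $\C$, and denote the half space $h>0$ by $\R^3_+$. For $a,b\in\C$ let
$[a,b]=\im(\bar ab)$, and let $dA$ be the area form of $\C$. A {\em unicursal
curve} is a smooth immersion $\gamma:\R/\Z\to\C$ whose only multiple points are
transverse double points. Simple closed curves are included.

Put $\gamma_i=\gamma(t_i)$, $v_i=\dot\gamma(t_i)$ and $r_i=|z-\gamma_i|$. Let $V$
be the determinant of the three vectors $(z-\gamma_i)\times v_i$, and let
$\Delta_3=\{0<t_1<t_2<t_3<1\}$. The {\em generalized Crofton integral} is
\begin{equation}\label{G}
G(\gamma)=\int_{\Delta_3}\int_{\R^3_+}\frac{V}{(r_1r_2r_3)^3}\,d^3z\,dt_1dt_2dt_3 .
\end{equation}
The {\em $Y$-integral}, formed with the area form of total area one on $S^2$,
is $-(4\pi)^{-3}$ times the same integral with $\R^3$ in place of $\R^3_+$.

Since $(z-\gamma_i)\times v_i=(\sqrt{-1}\,hv_i,\,[x-\gamma_i,v_i])$, a column
operation removes $x$ from the determinant and gives $V=-h^2D$, where
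\begin{equation}\label{D}
D=[\gamma_1,v_1][v_2,v_3]+[\gamma_2,v_2][v_3,v_1]+[\gamma_3,v_3][v_1,v_2].
\end{equation}
The function $D$ is alternating in $t_1,t_2,t_3$ and is unchanged by translations
of $\gamma$. Thus
$$I_Y=-\frac{G}{32\pi^3},\qquad G=-\int_{\Delta_3}DK\,dt_1dt_2dt_3,$$
where
$$K=K(\gamma_1,\gamma_2,\gamma_3)=\int_{\R^3_+}\frac{h^2\,d^3z}{(r_1r_2r_3)^3}.$$
We shall not need to evaluate $K$. Let $k(w)=K(0,w,1)$. This function is
positive, satisfies $k(\bar w)=k(w)$, and is lower semicontinuous by Fatou's lemma.

\begin{lemma}\label{kernel}
Let $d_{ij}=|\gamma_i-\gamma_j|$ and $L=\max d_{ij}$. Then
$$\int_\C k\,dA=4\pi^2\qquad\text{and}\qquad K\le\frac{24\pi}{L\,d_{12}d_{13}d_{23}}.$$
\end{lemma}

\begin{proof}
The Poisson kernel $P_h(x)=h(|x|^2+h^2)^{-3/2}/2\pi$ has integral $1$ and
satisfies $P_h*P_h=P_{2h}$ \cite[Chapter I]{SW}. As $h/r_i^3=2\pi P_h(x-\gamma_i)$,
we have
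\begin{equation}\label{pair}
\int_\C\frac{h^2\,dA(x)}{(r_ir_j)^3}=\frac{4\pi h}{(d_{ij}^2+4h^2)^{3/2}}.
\end{equation}
Integrating first in $w$ and then in $x$, we find
$\int k\,dA=8\pi^2\int_0^\infty(1+4h^2)^{-3/2}dh=4\pi^2$.
The integral of \eqref{pair} over $h>0$ is $\pi/d_{ij}$. At every point $z$ some
$r_i$ is at least $L/2$. Hence $K\le8\pi L^{-3}\sum_{i<j}1/d_{ij}$, which gives the bound.
\end{proof}

\begin{lemma}\label{conv}
The function $DK$ is integrable on $(\R/\Z)^3$. So \eqref{G} converges absolutely.
\end{lemma}

\begin{proof}
We work near one point of $(\R/\Z)^3$. For each pair with $t_i=t_j$ at that
point, $t_i-t_j$ is comparable in size to $d_{ij}$ and divides the smooth
alternating function $D$.

If all three parameters agree, $D$ is divisible by the product of the three
differences. Then $|D|K\le C/L\le C/(|t_1-t_2|+|t_1-t_3|)$, which is integrable.

If the points $\gamma_i$ do not all agree, at most one $d_{ij}$ vanishes. Either
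it is cancelled by a factor of $D$, or $(t_i,t_j)$ is at a transverse double point
and $1/d_{ij}$ is integrable in these two variables. This finishes the proof for
simple curves.

It remains to consider a double point with, say, $t_1,t_2$ on one branch and
$t_3$ on the other. Taking the origin at $\gamma_1$ in \eqref{D} gives
$|D|\le Cd_{12}L$. In local parameters $x_i$ centered at the point, transversality
gives $d_{j3}\ge c|x_j|^{2/3}|x_3|^{1/3}$ for $j=1,2$. Therefore
$|D|K\le C|x_1x_2x_3|^{-2/3}$, which is integrable.
\end{proof}

Up to translation and dilation, a triangle is described by the direction of its
base and by its shape,
$$\theta=\arg(\gamma_3-\gamma_1),\qquad w=\frac{\gamma_2-\gamma_1}{\gamma_3-\gamma_1}.$$

\begin{lemma}\label{form}
We have $-DK\,dt_1\wedge dt_2\wedge dt_3=k(w)\,d\theta\wedge dA(w)$.
\end{lemma}

\begin{proof}
Replacing $\gamma$ by $a\gamma+b$ multiplies $D$ by $|a|^4$ and $K$ by $|a|^{-4}$,
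so it changes neither side. We may thus assume that
$(\gamma_1,\gamma_2,\gamma_3)=(0,w,1)$ at the point considered. There $K=k(w)$ and
$$d\theta=[1,v_3]\,dt_3-[1,v_1]\,dt_1,\qquad dw=(w-1)v_1\,dt_1+v_2\,dt_2-wv_3\,dt_3.$$
Because $[1,v_1]v_3-[1,v_3]v_1=[v_3,v_1]$, the coefficient of $d\theta\wedge dA(w)$ is
\begin{align*}
&[1,v_1][v_2,wv_3]+[1,v_3][v_2,(1-w)v_1]\\
&\qquad=[v_2,w][v_3,v_1]+[1,v_3][v_2,v_1]=-D.\qedhere
\end{align*}
\end{proof}

\section{The generalized Crofton formula}

Let $\tau(s)=\arg\dot\gamma(s)$, and let $\ind(s)$ be the mean of the winding
numbers of $\gamma$ on the two sides of the curve at $\gamma(s)$. For a simple
curve, $\ind=\pm1/2$, and Hopf's theorem on turning tangents \cite{Ho} gives
$\oint d\tau=\pm2\pi$ with the same sign. Hence
\begin{equation}\label{hopf}
\oint\ind\,d\tau=\pi .
\end{equation}

\begin{theorem}[Generalized Crofton formula]\label{main}
For every smooth simple closed plane curve $\gamma$,
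$$G(\gamma)=-\frac{4\pi^3}{3},\qquad\text{that is,}\qquad I_Y(\gamma)=\frac1{24}.$$
\end{theorem}

The two claims in the proof hold for all unicursal curves, and we shall use them
again in Section 4.

\begin{proof}
Write $(s,r,t)$ for $(t_1,t_2,t_3)$, and let
$$\mathcal T=\{s<r<t<s+1\}/\Z,\qquad\mathcal A=\{s<t<s+1\}/\Z,$$
where $\Z$ translates all variables at once. We call $\mathcal A$ the {\em annulus
of chords}. Up to a null set, $\mathcal T$ consists of three cyclically permuted
copies of $\Delta_3$. So Lemma \ref{form} gives
$$3G=\int_{\mathcal T}k(w)\,d\theta\wedge dA(w).$$
Being lower semicontinuous, $k$ is an increasing limit of smooth compactly
supported functions $f\ge0$, and we may symmetrize them so that $f(\bar w)=f(w)$.
By Lemma \ref{conv} and dominated convergence, and since $\int k\,dA=4\pi^2$, it
is enough to show that
$$S(f):=\int_{\mathcal T}f(w)\,d\theta\wedge dA(w)=-\pi\int_\C f\,dA$$
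for each such $f$. We rescale $f$ to have integral $1$.

Fix a chord $(s,t)$ with $\gamma(s)\ne\gamma(t)$. As $r$ runs from $s$ to $t$, the
point $w(s,r,t)$ traces an arc from $0$ to $1$. Close this arc with the segment
from $1$ to $0$, let $W(s,t;u)$ be the winding number of the resulting loop around
$u\in\C$, and define
$$F(s,t)=\int_\C W(s,t;u)\,f(u)\,dA(u).$$

\smallskip
{\em Claim 1:} The function $F$ is smooth, and the integral of
$f(w)\,d\theta\wedge dA(w)$ over $s<r<t$ is the form $dF\wedge d\theta$.

\smallskip
{\em Proof of the claim:} By Green's formula, $F$ is the integral along the loop
of a primitive of $f\,dA$, so it is smooth. When $s$ or $t$ varies, the arc moves
with its ends fixed at $0$ and $1$. The variation of $F$ is the weighted area
swept out. With subscripts for partial derivatives,
$$F_s=\int_s^tf(w)[w_s,w_r]\,dr,\qquad F_t=\int_s^tf(w)[w_t,w_r]\,dr.$$
Since $\theta$ does not depend on $r$, the coefficient of $ds\wedge dr\wedge dt$ in
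our form is $f(w)(\theta_t[w_s,w_r]-\theta_s[w_t,w_r])$. Its integral in $r$ is
$F_s\theta_t-F_t\theta_s$.

\smallskip
{\em Claim 2:} The functions $W$ and $F$ are uniformly bounded. If $\gamma(s)$ is
not a double point, then as $\delta\downarrow0$,
$$F(s,s+\delta)\to0,\qquad F(s,s+1-\delta)\to\ind(s).$$

\smallskip
{\em Proof of the claim:} In the original plane, $W$ is the winding number of the
arc $\gamma[s,t]$, closed by its chord, around
\begin{equation}\label{apex}
P=\gamma(s)+u\,(\gamma(t)-\gamma(s)).
\end{equation}
Cut $\gamma$ into finitely many pieces, each a graph over some line. Seen from a
point off it, a subarc of a piece sweeps an angle less than $2\pi$, since it misses
a ray from that point. This bounds $W$, and we may pass to the limit for each
fixed $u\notin\R$.

A short arc stays within distance $o(\delta)$ of its chord, while the distance from
$P$ to the chord is of order $\delta$. So a short arc closed by its chord does not
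wind around $P$. For $t=s+\delta$ this says that $W=0$. For $t=s+1-\delta$ it says
that $W$ is the winding number of the whole curve around $P$. In this case
$P=\gamma(s)-\delta u\dot\gamma(s)+o(\delta)$ lies just to one side of the curve, and
replacing $u$ by $\bar u$ changes the side. As $f(\bar u)=f(u)$, the two sides
receive equal weight. This proves the claim.

\smallskip
Now apply Green's formula to the part $\delta\le t-s\le1-\delta$ of $\mathcal A$. On
both boundary circles $d\theta$ tends uniformly to $d\tau$. With $s$ increasing
along each circle, the two claims and \eqref{hopf} give
\begin{align*}
S(f)&=\lim_{\delta\to0}\left(\int_{t=s+\delta}F\,d\theta-\int_{t=s+1-\delta}F\,d\theta\right)\\
&=-\oint\ind\,d\tau=-\pi.\qedhere
\end{align*}
\end{proof}

The constant can be checked on a round circle traversed counterclockwise. There
$D>0$ on $\Delta_3$, so $G$ is negative, and $(\theta,w)$ maps $\mathcal T$
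bijectively onto the product of a circle and the lower half plane. Hence
$3|G|=2\pi\cdot2\pi^2$.

\section{The contribution of the double points}

Let $\gamma$ be a unicursal curve with $n$ double points, none of them at
$\gamma(0)$. A double point $p$ has two parameters $0<s_p<t_p<1$. We put
$$\epsilon_p=\sign[\dot\gamma(s_p),\dot\gamma(t_p)],$$
and let $\psi_p\in(0,\pi)$ be the angle between $\dot\gamma(s_p)$ and
$-\dot\gamma(t_p)$. Two double points are {\em linked} if their parameters
alternate, that is, if their chords cross in the chord diagram of $\gamma$.

\begin{definition}
Let $X(\gamma)=\sum\epsilon_p\epsilon_q$, the sum being over the unordered linked pairs.
\end{definition}

This number does not depend on the base point. Indeed, suppose that $s_p$ is the
first of the $2n$ parameters. Moving the base point past it changes only the sign
of $\epsilon_p$. The sum of $\epsilon_q$ over the points $q$ linked with $p$ is the
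intersection number of the two closed curves obtained by smoothing $\gamma$ at
$p$, and so is zero.

\begin{theorem}\label{general}
For every unicursal curve,
$$I_Y(\gamma)=\frac1{24}+\frac1{8\pi}\sum_p\psi_p+\frac{X(\gamma)}4.$$
\end{theorem}

We first find the new boundary terms. Let $\phi_p$ and $\phi_p^*$ be the total
changes of $\arg(\gamma(r)-p)$ on $s_p<r<t_p$ and on $t_p<r<s_p+1$.

\begin{lemma}\label{boundary}
We have
$$24\pi I_Y(\gamma)=\oint\ind\,d\tau-\sum_p\epsilon_p(\phi_p-\phi_p^*).$$
\end{lemma}

\begin{proof}
We keep the notation of the proof of Theorem \ref{main}. Since
$I_Y=-G/32\pi^3$, it suffices to show that $-S(f)$ equals the right side for each
$f$ of integral $1$. The only change in that proof is that $\mathcal A$ has
punctures at $(s_p,t_p)$ and $(t_p,s_p+1)$, where the chord vanishes.

Let $(a,b)$ be one of them, let $\epsilon=\sign[\dot\gamma(a),\dot\gamma(b)]$, and let
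$\phi$ be the change of $\arg(\gamma(r)-p)$ on $a<r<b$. Near $(a,b)$ the map
$(s,t)\mapsto\gamma(t)-\gamma(s)$ is a diffeomorphism whose Jacobian has sign
$-\epsilon$. Remove the disc $|\gamma(t)-\gamma(s)|<\delta$. Its boundary, on which
$\gamma(t)-\gamma(s)=\delta e^{i\theta}$, contributes $\epsilon\int_0^{2\pi}F\,d\theta$
to Green's formula. We must show that this integral tends to $\phi$.

The number $2\pi W$ is the sum of the angles swept by the arc and by the chord, as
seen from the point $P$ of \eqref{apex}. The second angle is odd under
$u\mapsto\bar u$, so it contributes nothing to $F$. To find the first, fix
$u\notin\R$ and $\theta$, and cut the arc at $a+\rho$ and $b-\rho$. For small $\rho$
and $\delta$, the two end pieces lie in narrow convex cones with vertices
$\gamma(s)$ and $\gamma(t)$ and axes $\dot\gamma(a)$ and $-\dot\gamma(b)$. Except for two
values of $\theta$, these cones miss $P$. The angle swept by an end piece is then
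the principal value of the angle between its ends. Letting $\delta\to0$ and then
$\rho\to0$, we see that the angle swept by the arc tends to
$$\Arg\frac{\dot\gamma(a)}{-ue^{i\theta}}+\phi+\Arg\frac{(u-1)e^{i\theta}}{\dot\gamma(b)},$$
where $\Arg$ takes values in $(-\pi,\pi)$. The first and last terms have mean zero
in $\theta$. Bounded convergence now gives $\int_0^{2\pi}F\,d\theta\to\phi$.
The two punctures belonging to $p$ thus add
$\epsilon_p\phi_p-\epsilon_p\phi_p^*$ to $S(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $\gamma(0)$ to be a lowest point of the curve. By transversality it is not a
double point. A reflection of the plane changes neither side of the formula, so
we may assume that $\dot\gamma(0)$ is a positive real number. Then $\ind(0)=1/2$.
Let $\chi_q$ be the indicator function of $(s_q,t_q)$, with value $1/2$ at the two
ends. The function $\ind$ jumps by $-\epsilon_q$ at $s_q$ and by $\epsilon_q$ at $t_q$, so
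\begin{equation}\label{ind}
\ind(r)=\tfrac12-\sum_q\epsilon_q\chi_q(r)
\end{equation}
away from the jumps. At $r=t_p$ the right side is the mean of the winding numbers
in the four sectors at $p$. Moving the point of view from $p$ into a sector adds
$\pm\pi$ for each branch to the angle swept by $\gamma$, and these terms cancel in
the mean. Hence
\begin{equation}\label{both}
\phi_p+\phi_p^*=\pi-2\pi\sum_q\epsilon_q\chi_q(t_p).
\end{equation}

The direction $\theta$ is continuous on the triangle $0\le s\le t\le1$ except at the
punctures $(s_q,t_q)$, around which it changes by $-2\pi\epsilon_q$. It equals
$\tau$ on the diagonal. Following it counterclockwise around three regions, we get
\begin{align}
\tau(1)-\tau(0)-2\pi&=-2\pi\sum_q\epsilon_q,\label{one}\\
\tau(t_p)-\tau(s_p)-\phi_p+\pi\epsilon_p&=-2\pi\sum_{q\ne p}\epsilon_q\chi_p(t_q),\label{two}\\
\phi_p+\epsilon_p\psi_p&=-2\pi\sum_{s_q<s_p<t_q<t_p}\epsilon_q.\label{three}
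\end{align}
The first region is the whole triangle. Each of its two legs contributes $-\pi$,
because the curve stays on one side of its tangent at $\gamma(0)$. (This is
Whitney's formula \cite{W}.) The second region is the part of the triangle with
$s_p\le t\le t_p$, and the third is the rectangle $[0,s_p]\times[s_p,t_p]$. In both,
the side $s=0$ contributes nothing, since no loop of $\gamma$ winds around
$\gamma(0)$. The two horizontal sides over $0\le s\le s_p$ cancel, since
$\gamma(s_p)=\gamma(t_p)$. The terms $\pi\epsilon_p$ and $\epsilon_p\psi_p$ come from a
small half circle and a small quarter circle which avoid the puncture $(s_p,t_p)$.

Put $B=\sum_{p,q}\epsilon_p\epsilon_q\chi_p(t_q)$. From \eqref{ind}, \eqref{one} and
\eqref{two}, and then from \eqref{both},
\begin{align*}
\oint\ind\,d\tau&=\pi-\pi\sum\epsilon_p-\sum\epsilon_p\phi_p+2\pi B,\\
\sum\epsilon_p(\phi_p+\phi_p^*)&=\pi\sum\epsilon_p-2\pi B.
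\end{align*}
Adding these and using Lemma \ref{boundary}, we obtain
$24\pi I_Y=\pi-3\sum\epsilon_p\phi_p$. Finally, \eqref{three} gives
$-\sum\epsilon_p\phi_p=\sum\psi_p+2\pi X$.
\end{proof}

For a figure eight curve the theorem gives $I_Y=1/24+\psi/8\pi$. Stretching the
plane changes $\psi$, so $I_Y$ is not constant under deformations which preserve
the chord diagram. For $\psi=\pi/2$ we get the value $5/48$ found in \cite{LW}.
More generally, we recover \cite[Corollary 4.4(3)]{LW} in the following form.

\begin{corollary}\label{unknot}
Resolve the double points of $\gamma$ so as to obtain a diagram of the unknot.
Let $c_+$ and $c_-$ count the linked pairs of crossings with equal and with
opposite signs. Then $c_+-c_-=X(\gamma)$. If all crossings are orthogonal, then
$$I_Y(\gamma)=\frac1{24}+\frac n{16}+\frac{c_+-c_-}4.$$
\end{corollary}

\begin{proof}
Consider any resolution, and change a crossing from negative to positive. By the
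skein relation, the second coefficient $a_2$ of the Conway polynomial increases by
the linking number $\ell$ of the smoothed diagram; see \cite{PV}. The signs of the
crossings linked with the given one add up to $2\ell$, so $c_+-c_-$ increases by
$4\ell$. Hence $c_+-c_--4a_2$ is the same for all resolutions. The descending
resolution is an unknot with signs $\epsilon_p$, so the common value is $X(\gamma)$.
\end{proof}

\section{Arnold's invariants}

A generic regular homotopy of unicursal curves passes through finitely many
self-tangencies and triple points. We use the names of \cite{LW} for the moves.
Type I removes a small kink. Types II$^+$ and II$^-$ create two double points at
a direct and at an inverse self-tangency. Type III passes through a triple point
and creates a positive triangle. The sign of a small triangle is defined as
follows. The order in which the curve visits the three sides orients the boundary
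of the triangle. Put $\delta_i=1$ if the $i$-th side runs in this direction and
$\delta_i=-1$ otherwise. The sign is $-\delta_1\delta_2\delta_3$.

\begin{theorem}[Arnold \cite{A}]
There are unique invariants $J^+$ and $St$ of unicursal curves, independent of
orientation, with the following properties.

(1) Under moves of types {\rm II$^+$, II$^-$} and {\rm III}, the pair $(J^+,St)$
changes by $(2,0)$, $(0,0)$ and $(0,1)$ respectively.

(2) The pair equals $(0,0)$ on the figure eight, and $(-2j,j)$ on a circle with
$j\ge0$ small interior kinks.
\end{theorem}

The third invariant is $J^-=J^+-n$.

\begin{definition}
For a unicursal curve $\gamma$, let
$$\alpha(\gamma)=I_Y(\gamma)-\frac1{24}+\frac1{8\pi}\sum_p(\pi-\psi_p).$$
\end{definition}

For orthogonal crossings this is $I_Y+n/16-1/24$, the function $\alpha$ of
\cite{LW}. The next statement contains their Theorem 5.5 and Corollary 5.6.

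\begin{theorem}\label{alpha}
The function $\alpha$ depends only on the signed chord diagram, and has the
following properties:

(1) it vanishes on simple curves and does not depend on the orientation;

(2) it changes by $-1/8$, $0$, $1/4$ and $-1/4$ under moves of types
{\rm I, II$^+$, II$^-$} and {\rm III} respectively;

(3) $|\alpha|\le n^2/8$;

(4) $\alpha=-(2St+J^-)/8$.
\end{theorem}

\begin{proof}
Theorem \ref{general} says that $\alpha=n/8+X/4$. Reversing the orientation
changes all the signs $\epsilon_p$, and $|X|\le n(n-1)/2$. This proves (1) and (3).

For (2), place the base point away from the move. The double point of a kink is
linked with no other, so type I does not change $X$. The two points created at a
self-tangency have opposite signs, and any other point is linked with both or with
neither. They are linked with each other exactly when the tangency is direct. So
$X$ changes by $-1$ under II$^+$ and by $0$ under II$^-$.

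In a move of type III, only the pairs formed by the vertices of the triangle
matter. Number the sides in the order in which they are visited, and let
$\sigma=\pm1$ be the resulting orientation of the triangle. The vertices have signs
$$\epsilon_{12}=\sigma\delta_1\delta_2,\qquad\epsilon_{23}=\sigma\delta_2\delta_3,\qquad
\epsilon_{13}=-\sigma\delta_1\delta_3,$$
and the two vertices on the $i$-th side are linked exactly when $\delta_i=-1$.
Their total contribution to $X$ is therefore
\begin{multline*}
-\frac{1-\delta_1}2\,\delta_2\delta_3+\frac{1-\delta_2}2\,\delta_1\delta_3
-\frac{1-\delta_3}2\,\delta_1\delta_2\\
=\frac{\delta_1\delta_3-\delta_1\delta_2-\delta_2\delta_3}2+\frac{\delta_1\delta_2\delta_3}2.
\end{multline*}
The move reverses every $\delta_i$ and takes $\delta_1\delta_2\delta_3$ from $1$ to $-1$.
So $X$ changes by $-1$, and (2) follows.

We have shown that $2X+J^++2St$ is unchanged by moves of types II$^\pm$ and III.
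It vanishes on the figure eight and on the circles with kinks, which have no linked
pairs. By the Whitney--Graustein theorem \cite{W}, every unicursal curve is regularly
homotopic to one of these, suitably oriented. Hence $2X=-(J^++2St)$, which gives (4).
\end{proof}

\begin{corollary}
For every unicursal curve,
$$I_Y(\gamma)=\frac1{24}+\frac1{8\pi}\sum_p\psi_p-\frac{J^+(\gamma)+2St(\gamma)}8.$$
\end{corollary}

The quadratic bounds on $St$ and $J^\pm$ in \cite[Section 5]{LW} use the integral
only through parts (3) and (4) of Theorem \ref{alpha}, so the dependence on the
angles does not affect them.

\end{document}
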